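# Using memory to identify pure states on an arbitrary tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that memory, the correlation of the root spin with a weighted sum of other spins, controls all the information about the root in the zero-field Ising model on a tree. If discarding some observed spins costs little memory, measured against its fluctuations, then it also costs the best nonlinear estimate little. The bound is a power law whose constants do not depend on the tree, the couplings or the temperature. As a consequence, limits of weighted boundary magnetizations label the pure components of the free state on every tree. The results of Yu and Polyanskiy on noisy boundaries and on boundary irrelevance are extended to arbitrary trees, with rates.

## Introduction

This paper aims to show that memory does more than locate the spin-glass transition on a tree: it describes the phase below the transition completely.

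Magán and Sharma [1] studied the product $\sigma_0M_n$ of the root spin and the magnetization of the $n$th layer of a Cayley tree. They found that its mean signals the Bethe–Peierls temperature, and that its mean divided by its standard deviation $\Omega$ signals the spin-glass temperature $T_{SG}$. They also remarked that such correlators lead to the same physics as mutual information. For the location of the transition this is well established. The linear threshold of Kesten and Stigum [2] is exact on the Cayley tree [3] and on general trees [4], and Pemantle and Peres [5] settled the critical case for bounded couplings.

Below $T_{SG}$ less is known. The free state splits into a continuum of pure states (see [6–8]). The strongest result about the information itself is that of Yu and Polyanskiy [9], who completed the work of [10,11] by proving that the cavity equation has at most one nontrivial symmetric solution. Their theorem concerns trees that repeat themselves in law, and it is stated without a rate of convergence.

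Here we compare linear and nonlinear information directly. For a finite set $A$ of vertices, define

$$
\ell(A)=\max_{M=\sum_{v\in A}c_v\sigma_v}\frac{\langle\sigma_0M\rangle^2}{\langle M^2\rangle},
\qquad
q(A)=\big\langle\,\mathbb E[\sigma_0\mid\sigma_A]^2\,\big\rangle ,
\tag{1}
$$

both being zero if $A$ is empty. The symbols $\langle\cdot\rangle$ and $\mathbb E$ both denote expectation. Thus $\ell$ is the best normalized memory, and $q$ is an Edwards–Anderson parameter. The mean square errors of the best linear estimate and the best unrestricted estimate of $\sigma_0$ are $1-\ell$ and $1-q$. Our main result is that *for every tree, all couplings, every temperature and all finite sets $B\subseteq A$,*

$$
0\le q(A)-q(B)\le K\,\ell(A)^{1-\alpha}\big[\ell(A)-\ell(B)\big]^{\alpha},
\qquad K=114,\quad \alpha=\tfrac1{6145}.
\tag{2}
$$

The case $B=\emptyset$ is a bound of the kind that determines the threshold [5]. What is new is the control of differences when both informations are positive. We use it to identify the whole tail $\sigma$-field on any tree, to obtain exponential convergence on the Cayley tree at every $T<T_{SG}$, and to prove boundary irrelevance uniformly over all trees.

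Throughout, the boundary is free and there is no external field. The constants in (2) are far from optimal and are not meant for numerical use. What matters is that they are universal.

## The Linear Approach: Effective Conductance

Consider the Hamiltonian $\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j$ on a locally finite tree with root $0$ and layers $L_n$. In the free state the root spin is uniform, and the bond variables $\sigma_i\sigma_j$ are independent with means $a_{ij}=\tanh\beta J_{ij}$ [12]. Reversing the spins in suitable subtrees makes all $a_{ij}\ge0$, which we assume from now on. In (2) we also allow $a_{ij}=1$. The recursions of this section are the series and parallel laws of Evans, Kenyon, Peres and Schulman [4].

It is convenient to put the tree in a standard form. Attach a new leaf to each vertex of $A$ by a bond with $a=1$, and observe this leaf instead. Delete all branches that contain no observed leaf. Then insert further bonds with $a=1$ until every internal vertex is one of two kinds:

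- a *link*, which has one child, joined to it by an arbitrary bond $a$;
- a *fork*, which has two children, both joined to it by bonds with $a=1$.

None of this changes the joint law of the root and the observed spins. We write $\ell_v$ and $q_v$ for the quantities (1) in the subtree rooted at $v$.

With $\Omega^2=\langle M^2\rangle-\langle\sigma_0M\rangle^2$, the quantity $C=\ell/(1-\ell)$ is the maximum of $\langle\sigma_0M\rangle^2/\Omega^2$. It is the square of the order parameter of [1], optimized over the weights.

Crossing a link multiplies the memory by $a$ and leaves $\langle M^2\rangle$ unchanged. At a fork with spin $\sigma$, the sums from the two branches are independent given $\sigma$, with conditional means $\mu_i\sigma$ and variances $\Omega_i^2$. By Cauchy–Schwarz the best combination has weights $\mu_i/\Omega_i^2$ and gives $C=C_1+C_2$. (If a branch has $C_i=\infty$, we use that branch alone.) Hence

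$$
\text{link: }\ \ell=a^2\ell_1,
\qquad
\text{fork: }\ \ell=f(\ell_1,\ell_2),
\qquad
f(x_1,x_2)=1-\frac{(1-x_1)(1-x_2)}{1-x_1x_2},
\tag{3}
$$

with $f(1,1)=1$. The function $f$ is continuous and is at least $\max(x_1,x_2)$. It is nondecreasing and convex in each variable, since

$$
\partial_1f=\frac{(1-x_2)^2}{(1-x_1x_2)^2}\ge(1-x_2)^2 .
\tag{4}
$$

The optimal weights just found are nonnegative, and so are all two-point functions. The orthogonal projection $X=\sum c_v\sigma_v$ of $\sigma_0$ on the observed spins therefore satisfies

$$
\sum_vc_v^2\le\langle X^2\rangle\le1 .
\tag{5}
$$

On an infinite tree, let $X_n$ be the projection of $\sigma_0$ on the spins of $L_n$, and put $\ell_n=\ell(L_n)$ and $q_n=q(L_n)$. If $w$ descends from $v\in L_n$, then $\sigma_w-\langle\sigma_v\sigma_w\rangle\sigma_v$ is orthogonal to every spin of depth at most $n$. So $X_n$ is also the projection on the closed span of all spins of depth at least $n$. These spaces decrease with $n$, and therefore

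$$
\langle(X_{n-1}-X_n)^2\rangle=\ell_{n-1}-\ell_n,
\qquad \ell_n\downarrow\ell_\infty,
\qquad X_n\to W_0\ \text{ in }L^2 .
\tag{6}
$$

The same construction in the subtree of $v$ gives limits $\ell_{v,\infty}$ and $W_v$. We call the $W_v$ the *memory variables*.

On the Cayley tree with coordination number $\gamma+1$ and uniform $a$, symmetry makes the optimal weights equal, and (3) gives

$$
C_n=\frac{\langle\sigma_0M_n\rangle^2}{\Omega^2}
=\frac{(\gamma+1)a^2}{1-a^2}\Big(\sum_{k=0}^{n-1}(\gamma a^2)^{-k}\Big)^{-1}.
\tag{7}
$$

(The geometric sum in the expression for $\Omega^2$ in [1] has one term too many, as the case $n=1$ shows. This does not affect $T_{SG}$.) For $\gamma a^2\le1$ the memory variables vanish. For $\gamma a^2>1$, that is for $T<T_{SG}$, the variable $W_0$ is a constant multiple of the Kesten–Stigum limit of $M_n/(\gamma a)^n$.

## The Bayesian Approach: Evolution of the Posterior

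Call an observation $Y$ of a uniform spin $\sigma$ *symmetric* if $\mathbb E[\sigma\mid Y]$ has an even distribution. Write this conditional mean as $m\tau$, with *strength* $m\in[0,1]$ and sign $\tau$ (a fair coin when $m=0$). By Bayes' rule, $m$ is independent of $\sigma$. Given $m$, the sign $\tau$ behaves as a spin joined to $\sigma$ by a bond $a=m$. The pair $(m,\tau)$ contains everything that $Y$ says about $\sigma$.

The observed spins below $v$ form a symmetric observation of $\sigma_v$, with $q_v=\mathbb E\,m_v^2$. A link changes the strength $m$ to $am$. A fork combines independent strengths $m_1,m_2$ into

$$
m_\pm=\frac{|m_1\pm m_2|}{1\pm m_1m_2}
\quad\text{with probability}\quad
p_\pm=\frac{1\pm m_1m_2}{2}.
\tag{8}
$$

Since $1-m_\pm^2=(1-m_1^2)(1-m_2^2)/(1\pm m_1m_2)^2$, we have $\sum_\pm p_\pm m_\pm^2=f(m_1^2,m_2^2)$. Jensen's inequality then gives, for arbitrary symmetric observations (compare [13]),

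$$
\text{link: }\ q=a^2q_1,\qquad\text{fork: }\ q\ge f(q_1,q_2).
\tag{9}
$$

When the observations are sets of spins, we also have

$$
\ell\le q\le3\ell .
\tag{10}
$$

The first inequality is immediate. The second is proved in Appendix A by the method of [5].

We next need the response of the root to a change deep in the tree. On functions $F$ of a strength $u\in[0,1]$ with $F(1)=0$, define

$$
P_mF(u)=\sum_\pm\frac{1\pm um}{2}\,F\!\Big(\frac{|u\pm m|}{1\pm um}\Big),
\qquad
Q_aF(u)=a^2\Big(\frac{1-u^2}{1-a^2u^2}\Big)^2F(au).
\tag{11}
$$

These formulas and those below are used for $u<1$, and all functions are set to zero at $u=1$. Write $P_v$ for $P_m$ averaged over the law of $m_v$.

Suppose that we already know $\sigma_v$ with strength $u$, so that its variance is $V(u)=1-u^2$. The observation below $v$ lowers this variance on average by

$$
\Gamma_v(u)=(V-P_vV)(u)=(1-u^2)^2\,\mathbb E\,\frac{m_v^2}{1-u^2m_v^2}.
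\tag{12}
$$

In particular $\Gamma_v(0)=q_v$. By substitution at a link, and by using the two observations in turn at a fork,

$$
\text{link: }\ \Gamma=Q_a\Gamma_1,
\qquad
\text{fork: }\ \Gamma=P_2\Gamma_1+\Gamma_2=P_1\Gamma_2+\Gamma_1 .
\tag{13}
$$

Define a linear functional $\mathcal L_v$ as follows. Starting from $F$, walk from $v$ to the root, applying $Q_a$ at each link and $P_w$ at each fork, where $w$ is the child off the path. Then evaluate at $u=0$. By (13),

$$
q_0=\mathcal L_v\Gamma_v+\text{terms that do not involve the observation at }v,
\tag{14}
$$

and $\mathcal L_v$ does not involve that observation either. If $\Lambda_v$ is the product of the $a^2$ along the path, then $0\le\mathcal L_vF\le\Lambda_v\sup F$ for $F\ge0$.

This bound ignores the screening produced by the side branches. To capture the screening we introduce

$$
\Phi_v(u)=(1-u^2)^{15/8}\;\mathbb E\,\frac{m_v^2}{(1-u^2m_v^2)^{11/6}},
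\tag{15}
$$

which again equals $q_v$ at $u=0$. At a link, substitution gives

$$
Q_a\Phi_1=\Big(\frac{1-u^2}{1-a^2u^2}\Big)^{1/8}\Phi\le\Phi .
\tag{16}
$$

At a fork there is a definite gain. *For any two symmetric observations, and any $\rho_1,\rho_2\in(0,1]$ with $1-q_i\le\rho_i$,*

$$
\rho_2^{-\kappa}\,P_2\Phi_1+\rho_1^{-\kappa}\,P_1\Phi_2\le\Phi,
\qquad\kappa=\tfrac1{1536}.
\tag{17}
$$

This is the central estimate of the paper. Its proof is given in Appendix B.

## The two informations

### The comparison inequality

We now prove (2). Its left side holds because $q(A)-q(B)$ is the mean square difference of the two conditional expectations. For the right side, put the tree in standard form for $A$, which we may take to be nonempty. Unprimed quantities refer to $A$ and primed ones to $B$. Let $\Delta=\ell(A)-\ell(B)$, and fix $\eta\in(0,1]$.

The idea is to cut the tree where the screening reaches $\eta$. Where $B$ loses much of the memory at the cut, the loss is visible in $\Delta$. Elsewhere, (17) shows that the difference between $A$ and $B$ hardly reaches the root.

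Let $G_v$ be the product of the factors $1-\ell_w$ over the side branches $w$ of the path from the root to $v$. On each path from the root, stop at the first vertex with $G_v(1-\ell_v)<\eta$. Every path stops, since $\ell_v=1$ at a leaf. Call the set of stopping vertices $\mathcal S$. If $p$ is the parent of $v$, then $G_v\ge G_p(1-\ell_p)$, because a sibling $w$ of $v$ has $\ell_w\le\ell_p$. Together with $G_0=1$, this gives

$$
G_v(1-\ell_v)<\eta\le G_v\qquad(v\in\mathcal S).
\tag{18}
$$

At a fork, (4) yields $\ell-\ell'\ge(1-\ell_2)^2(\ell_1-\ell_1')+(1-\ell_1)^2(\ell_2-\ell_2')$. Iterating from the root down to $\mathcal S$,

$$
\Delta\ge\sum_{v\in\mathcal S}\Lambda_vG_v^2(\ell_v-\ell_v')
\ge\eta^2\sum_{v\in\mathcal S}\Lambda_v(\ell_v-\ell_v').
\tag{19}
$$

Put $\delta_v=\Gamma_v-\Gamma_v'$, which is nonnegative because extra data can only lower the expected variance. From (12) and (10) we have two bounds: $\delta_v\le q_v\le3\ell_v$, and $\delta_v\le P'_vV\le1-q'_v\le1-\ell_v'$. Averaging them with weights $1-\ell_v$ and $\ell_v$ gives

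$$
\delta_v\le4\ell_v(1-\ell'_v).
\tag{20}
$$

The function $h(\ell)=\ell/(2-\ell)$ corresponds to halving $C$. Call $v\in\mathcal S$ *good* if $\ell'_v\ge h(\ell_v)$, and *bad* otherwise. We pass from $B$ to $A$ in two stages.

First we replace the $B$-data by the $A$-data below the bad vertices, one vertex at a time. Being bad is equivalent to $\ell_v(1-\ell_v')<2(\ell_v-\ell_v')$, so (20) gives $\delta_v\le8(\ell_v-\ell_v')$. By (14) and (19), the total increase of $q_0$ in this stage is at most

$$
8\sum_{v\text{ bad}}\Lambda_v(\ell_v-\ell_v')\le8\eta^{-2}\Delta .
\tag{21}
$$

Next, independently at each good vertex, we show the $A$-data with probability $t$ and the $B$-data otherwise, and tell the observer which. This is again a symmetric observation. Quantities in this system carry a superscript $t$. Thus $t=0$ is the end of the first stage, and $q_0^1=q(A)$. By (14),

$$
\frac{dq_0^t}{dt}=\sum_{v\text{ good}}\mathcal L_v^t\,\delta_v\ge0 .
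\tag{22}
$$

Every $w\in\mathcal S$ now satisfies $q_w^t\ge h(\ell_w)$. By (9) this passes to all vertices above $\mathcal S$, because $a^2h(\ell)\ge h(a^2\ell)$ and $f(h(\ell_1),h(\ell_2))=h(f(\ell_1,\ell_2))$. Moreover $1-h(\ell)\le\sqrt{1-\ell}$. At every fork above $\mathcal S$ we may therefore apply (17) with $\rho_i=\sqrt{1-\ell_i}$, which is positive since the fork has not been stopped. Using (16) at the links, we obtain

$$
\sum_{v\in\mathcal S}G_v^{-\kappa/2}\,\mathcal L_v^t\Phi_v^t\le\Phi_0^t(0)\le q(A)\le3\ell(A).
\tag{23}
$$

To connect (22) with (23), we claim that for good $v$ and $0<t\le1$,

$$
\delta_v\le16\,t^{-6/11}(1-\ell_v)^{1/16}\,\Phi_v^t .
\tag{24}
$$

Write $b=1-u^2$ and $\Phi_v^t=b^{15/8}I_t$, so that $I_t$ is the expectation in (15). Then $I_t\ge tI_1$, and $I_t\ge q'_v\ge\ell_v/2\ge q_v/6$. If $b\le\sqrt{1-\ell_v}$, Hölder's inequality gives

$$
\delta_v\le\Gamma_v\le b^2q_v^{5/11}I_1^{6/11}\le6^{5/11}\,t^{-6/11}\,b^{1/8}\,\Phi_v^t ,
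$$

which implies (24). If $b>\sqrt{1-\ell_v}$, then $\Phi_v^t\ge\frac12\ell_v(1-\ell_v)^{15/16}$. A good vertex has $1-\ell_v'\le2(1-\ell_v)$, so (20) gives $\delta_v\le8\ell_v(1-\ell_v)$, and (24) follows again.

By (18), $(1-\ell_v)^{1/16}\le(1-\ell_v)^{\kappa/2}\le\eta^{\kappa/2}G_v^{-\kappa/2}$. Equations (22)–(24) therefore give

$$
\frac{dq_0^t}{dt}\le48\,t^{-6/11}\eta^{\kappa/2}\ell(A).
$$

Integrating over $t$ and adding (21),

$$
q(A)-q(B)\le8\eta^{-2}\Delta+106\,\eta^{\kappa/2}\ell(A).
\tag{25}
$$

If $\Delta=0$, let $\eta\to0$. Otherwise take $\eta=(\Delta/\ell(A))^{2/(4+\kappa)}$. This proves (2), with $\alpha=\kappa/(4+\kappa)=1/6145$.

The inequality also covers noisy observations. Suppose that some spins $\sigma_v$ are seen through symmetric observations $Y_v$, independent given the spins, each depending only on its own spin. Given the strengths, the signs $\tau_v$ are spins on extra leaves, and we may include them in $A$ and $B$. Averaging (2) over the strengths with Hölder's inequality,

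$$
\mathbb E\,q(A)-\mathbb E\,q(B)\le K\,[\mathbb E\,\ell(A)]^{1-\alpha}\,[\mathbb E\,\ell(A)-\mathbb E\,\ell(B)]^{\alpha}.
\tag{26}
$$

### The pure states from the memory variables

Take any infinite, locally finite tree with finite couplings. Let $\mathcal T$ be the tail $\sigma$-field of the spins, and let $\mathcal W$ be the $\sigma$-field generated by all the $W_v$. We show that, *up to null sets of the free state,*

$$
\mathcal T=\mathcal W .
\tag{27}
$$

The inclusion $\mathcal W\subseteq\mathcal T$ is clear from (6). For the converse, fix $n$ and regard $Y_v=W_v$, $v\in L_n$, as observations of the tree truncated at depth $n$. They are conditionally independent, and they are symmetric because $W_v$ is odd under spin reversal. As an estimate of $\sigma_v$, the variable $W_v$ has mean square error $1-\ell_{v,\infty}$. Hence $\mathbb E\,m_v^2\ge\ell_{v,\infty}$.

Let $B$ consist of the signs of these observations, and let $A=B\cup L_n$. Then $q(A)=q_n$ and $\ell(A)=\ell_n$. The number $\ell(B)$ is obtained by running (3) from the independent initial values $m_v^2$. By Jensen's inequality and monotonicity, $\mathbb E\,\ell(B)$ is at least the result of running (3) from the values $\ell_{v,\infty}$. By continuity of (3), that result is $\ell_\infty$.

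By the Markov property, conditioning $\sigma_0$ on $L_n$ is the same as conditioning it on all spins of depth at least $n$, and these determine the $W_v$. So (26) reads

$$
\Big\langle\big(\mathbb E[\sigma_0\mid\sigma_{L_n}]-\mathbb E[\sigma_0\mid W_v,\ v\in L_n]\big)^2\Big\rangle
\le K\,\ell_n^{1-\alpha}(\ell_n-\ell_\infty)^\alpha .
\tag{28}
$$

The right side tends to zero, while $\mathbb E[\sigma_0\mid\sigma_{L_n}]$ converges by the backward martingale theorem. Its limit is therefore $\mathcal W$-measurable. The same argument applies in the subtree of any $v$. If $\mu_{v,n}$ is the conditional mean of $\sigma_v$ given its descendants in $L_n$, then $\mu_{v,n}$ converges almost surely to a $\mathcal W$-measurable limit.

Now let $F$ depend on the spins of depth at most $k$. For $n>k$, Bayes' rule gives

$$
\mathbb E[F\mid\sigma_{L_n}]
=\frac{\big\langle F(s)\prod_{v\in L_k}(1+\mu_{v,n}s_v)\big\rangle_s}{\big\langle\prod_{v\in L_k}(1+\mu_{v,n}s_v)\big\rangle_s},
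$$

where $s$ is an independent sample of the free state. Since the couplings are finite, the denominator is positive for all $\mu\in[-1,1]^{L_k}$, and the ratio is continuous there. Letting $n\to\infty$ shows that $\mathbb E[F\mid\mathcal T]$ is $\mathcal W$-measurable. Such functions $F$ are dense in $L^2$, and (27) follows.

Conditioning a Gibbs state on $\mathcal T$ gives its decomposition into pure states [14, Chapter 7]. Hence *the free state conditioned on the memory variables is almost surely pure.* No average over couplings was taken. The statement thus holds for each realization of a disordered Hamiltonian, including unbounded disorder such as Gaussian couplings.

Since the $W_v$ are tail variables, the left side of (28) is at least $q_n-q_\infty$, where $q_\infty=\lim q_n$. So on every tree

$$
0\le q_n-q_\infty\le K\,\ell_n\,(1-\ell_\infty/\ell_n)^\alpha
\tag{29}
$$

whenever $\ell_n>0$. On the Cayley tree below $T_{SG}$, (7) gives $1-\ell_\infty/\ell_n\le1-C_\infty/C_n=(\gamma a^2)^{-n}$, and therefore

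$$
0\le q_n-q_\infty\le K\,\ell_n\,(\gamma a^2)^{-\alpha n}.
\tag{30}
$$

Convergence is exponential at every $T<T_{SG}$. As $\ell_n\le q_n$, a depth of order $1/\ln(\gamma a^2)$ suffices for any fixed relative accuracy. Near the transition this depth is of order $(T_{SG}-T)^{-1}$.

## Connection to Yu and Polyanskiy, and Extensions

Yu and Polyanskiy [9] study the iteration of a fixed cavity operator. This covers regular and Galton–Watson trees, as well as variants with periodic structure or independent, identically distributed couplings. They show that the operator is strictly, but not multiplicatively, contracting in a suitable metric. On the uniform Cayley tree, the qualitative statement (27) can also be deduced from their theorem. The earlier contraction arguments of [10,11] need restrictions on the parameters, such as low temperature. We now obtain two of the main consequences of [9] without any homogeneity, and with rates.

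The first is that noise at the boundary does not affect the limiting accuracy, as conjectured in [10]. *Suppose that all $a_{ij}\le a_*<1$, and that each spin of $L_n$ is seen through a symmetric observation with $\mathbb E\,m_v^2\ge\varepsilon>0$. Then, on any tree, the resulting value $\tilde q_n$ satisfies*

$$
0\le q_n-\tilde q_n\le K\Big(\frac{\ell_{n-1}-\ell_n}{\varepsilon(1-a_*^2)}\Big)^{\alpha}\longrightarrow0 .
\tag{31}
$$

To see this, put $\hat\sigma_v=m_v\tau_v/\mathbb E\,m_v^2$. Given the spins, these variables are independent, with means $\sigma_v$ and variances at most $1/\varepsilon$. Replacing $\sigma_v$ by $\hat\sigma_v$ in $X_n=\sum c_v\sigma_v$ gives an estimate that is linear in the signs, and raises the mean square error by at most $\varepsilon^{-1}\sum c_v^2$. The variance of $X_n$ given the earlier layers is at least $(1-a_*^2)\sum c_v^2$, and by (6) its mean is at most $\ell_{n-1}-\ell_n$. Now (26) gives (31). Some condition on the couplings is needed here, as a single ray with $\prod a_{ij}>0$ shows.

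The second consequence is boundary irrelevance [11], for which no condition on the couplings is needed. *Suppose that every spin of depth at most $n$ is seen through a symmetric observation with $\mathbb E\,m_v^2\ge\varepsilon>0$, and let $Y$ denote all these observations. Then, for every tree and all couplings,*

$$
\Big\langle\big(\mathbb E[\sigma_0\mid Y,\sigma_{L_n}]-\mathbb E[\sigma_0\mid Y]\big)^2\Big\rangle
\le K\Big(\frac4{\varepsilon n}\Big)^{\alpha/2}.
\tag{32}
$$

Let $B$ be the set of signs, and let $A=B\cup L_n$. For $1\le k\le n$ and given strengths, let $Z_k$ be the projection of $\sigma_0$ on the spins of $L_k$ and the signs at depths less than $k$. As in the derivation of (6), adding deeper spins and the remaining signs does not change this projection. Its mean square error is thus at most $1-\ell(A)$.

The coefficients $c_v$, $v\in L_k$, of $Z_k$ depend only on strengths at depths less than $k$, and they obey (5). So the variable $\xi_k=\sum_{v\in L_k}c_v(\hat\sigma_v-\sigma_v)$ has mean zero given the spins and the observations at depths less than $k$. The $\xi_k$ are therefore orthogonal, with $\langle\xi_k^2\rangle\le1/\varepsilon$. Given the strengths, the estimate $n^{-1}\sum_k(Z_k+\xi_k)$ is linear in the signs alone. The triangle inequality yields

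$$
\sqrt{1-\mathbb E\,\ell(B)}\le\sqrt{1-\mathbb E\,\ell(A)}+(\varepsilon n)^{-1/2}.
$$

Hence $\mathbb E\,\ell(A)-\mathbb E\,\ell(B)\le2(\varepsilon n)^{-1/2}$, and (26) gives (32).

Finally, (2) also controls Shannon's mutual information, which makes the remark of [1] quantitative. With $\mu_A=\mathbb E[\sigma_0\mid\sigma_A]$,

$$
I(\sigma_0;\sigma_A)=\sum_{k\ge1}\frac{\langle\mu_A^{2k}\rangle}{2k(2k-1)}.
$$

Put $d=q(A)-q(B)$. Since $\mathbb E[\mu_A\mid\sigma_B]=\mu_B$, Taylor's formula gives $\langle\mu_A^{2k}-\mu_B^{2k}\rangle\le k(2k-1)d$. Using this for $k\le N$, and the bound $1$ for $k>N$, we find that the loss of mutual information is at most $Nd/2+1/(4N)$. Taking $N=\lceil d^{-1/2}\rceil$, or $N\to\infty$ if $d=0$,

$$
I(\sigma_0;\sigma_A)-I(\sigma_0;\sigma_B)\le\tfrac54\sqrt{q(A)-q(B)} .
\tag{33}
$$

## Conclusions and Outlook

We have shown that, on any tree, a small loss of memory forces a small loss of information about the root, with universal constants. The weighted magnetizations that signal $T_{SG}$ therefore also label the pure components of the free state below it. Questions about noisy or incomplete boundaries reduce to linear estimates, as (30)–(32) illustrate.

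We have not determined the best exponent in (2), but it cannot exceed $1/2$. Take a root with three leaves and bonds $a,a,1/\sqrt2$. Let $A$ contain all three leaves and $B$ the first two. Then $e=1-\ell(B)=(1-a^2)/(1+a^2)$, and (3) gives $\ell(A)-\ell(B)\le e^2$. The event that the first two leaves disagree contributes $(1-a^2)/4\ge e/4$ to $q(A)-q(B)$. Letting $a\to1$ rules out every exponent above $1/2$. It would be interesting to know whether $1/2$ is attained, and whether an analogue of (27) holds for vector spins.

## Appendix A

Here we prove $q\le3\ell$. We follow the recursion for the mean log-likelihood ratio used by Pemantle and Peres [5], with an estimate that is uniform in the couplings. Let

$$
U(x)=\frac{\operatorname{artanh}\sqrt x}{\sqrt x}=\int_0^1\frac{dt}{1-xt^2},
\qquad j(x)=\frac{xU(x)}3 .
$$

Chebyshev's integral inequality, followed by Cauchy–Schwarz, gives

$$
U'(x)=\int_0^1\frac{t^2\,dt}{(1-xt^2)^2}\ge\frac13\int_0^1\frac{dt}{(1-xt^2)^2}\ge\frac{U(x)^2}3 .
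$$

So $1/U(\lambda x)\ge1/U(x)+(1-\lambda)x/3$ for $0\le\lambda\le1$. The choices $\lambda=a^2$ and $\lambda=0$ give

$$
j(a^2x)\le\frac{a^2j(x)}{1+(1-a^2)j(x)},
\qquad
j(x)\ge\frac{x/3}{1-x/3}.
\tag{34}
$$

We show by induction that $\mathbb E\,j(m_v^2)\le C_v$, with infinite values allowed. At an observed leaf both sides are infinite. At a fork, (8) gives $\sum_\pm p_\pm j(m_\pm^2)=j(m_1^2)+j(m_2^2)$, so both sides add. At a link, $C$ changes to $a^2C/(1+(1-a^2)C)$. This map is nondecreasing and concave, so (34) and Jensen's inequality complete the induction.

Finally, $j$ is convex, because its Taylor coefficients are nonnegative. Hence

$$
\frac{q/3}{1-q/3}\le j(q)\le C=\frac{\ell}{1-\ell},
$$

which is $q\le3\ell$.

## Appendix B

Here we prove (17). We have $\Phi_v(u)=\mathbb E\,\phi(u,m_v)$, where

$$
\phi=\phi_0^{11/12}\psi^{1/12},
\qquad
\phi_0(u,m)=\frac{m^2(1-u^2)^2}{(1-u^2m^2)^2},
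\qquad
\psi(u,m)=m^2\sqrt{1-u^2}.
$$

Both factors have antecedents. The identity (35) below for $\phi_0$ is an infinitesimal version of the stringy tree lemma of [4], whose strictness is the basis of [9]. The factor $\psi$ uses the Bhattacharyya function $\sqrt{1-u^2}$, which is also used in [11]. The first factor gives a gain when the observations are weak, and the second when they are strong. We show that their weighted geometric mean gains in all cases.

Fix $u<1$, and begin with deterministic strengths $0<m_1,m_2<1$. Put

$$
s=u^2,\quad x_i=m_i^2,\quad y=m_1m_2,\quad f=f(x_1,x_2),\quad R_\pm=(1-sm_\pm^2)^{-2},\quad r=R_-/R_+\le1 .
$$

A bar will denote the average over $\pm$ with weights $\pi_\pm=p_\pm m_\pm^2/f$. Note that $\pi_+\ge1/2$.

*The identity for $\phi_0$.* The function $\phi_0$ is $\frac m2\partial_m$ applied to (12) for a deterministic strength $m$. By (13), the sum $D=P_{m_2}\phi_0(\cdot,m_1)+P_{m_1}\phi_0(\cdot,m_2)$ is therefore $\frac12(m_1\partial_{m_1}+m_2\partial_{m_2})$ applied to

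$$
\Gamma=\frac{(1-s)^2}2\sum_\pm\frac{(1\pm y)(m_1\pm m_2)^2}{(1\pm y)^2-s(m_1\pm m_2)^2}.
$$

This differential operator maps $y$ to $y$, and $(m_1\pm m_2)^2$ to itself. With $H_\pm=m_\pm^2R_\pm(1+sm_\pm^2)$, the result is

$$
D=(1-s)^2f\,\overline R\,(1-g),
\qquad
g=\frac{y\,(H_+-H_-)}{2f\,\overline R}.
\tag{35}
$$

Since $D\ge0$, we have $g\le1$. Since $H_+-H_-\ge m_+^2R_+-m_-^2R_-$ and $\overline R\le R_+$, we also have $g\ge y(m_+^2-rm_-^2)/(2f)$. Using $m_+^2\ge f\ge m_-^2$, this gives the two bounds

$$
g\ge\frac{y(1-r)}2,
\qquad
gf\ge\frac y2(m_+^2-m_-^2)=\frac{2x_1x_2(1-x_1)(1-x_2)}{(1-x_1x_2)^2}.
\tag{36}
$$

*The fluctuation of $R$.* The ratio $r$ decreases with $s$, so $r\ge[(1-y)/(1+y)]^4$. Consequently $(1-r)/(1+r)\le\tanh(4\operatorname{artanh}y)\le4y$. By the first bound in (36),

$$
\frac{\overline{R^2}}{\overline R^{\,2}}-1
=\frac{\pi_+\pi_-(1-r)^2}{(\pi_++r\pi_-)^2}
\le\Big(\frac{1-r}{1+r}\Big)^2\le4y(1-r)\le8g .
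$$

Jensen's inequality for $R^{-1/12}$, with weights $\pi_\pm R_\pm/\overline R$, then gives

$$
\big(\overline R\big)^{11/12}\le(1+8g)^{1/12}\;\overline{R^{11/12}} .
\tag{37}
$$

*The estimate for $\psi$.* We claim that

$$
S_0:=x_1\sqrt{1-x_2}+x_2\sqrt{1-x_1}+\tfrac14x_1x_2\le f\,(1+3g).
\tag{38}
$$

By symmetry take $x_1\le x_2$, and put $z=1-x_2$. Since $(1-x_1x_2)^2\le1-x_1^2\le2(1-x_1)$, the second bound in (36) gives $gf\ge x_1x_2z$. From (4), $f\ge x_2+x_1z^2$. Also $\sqrt{1-x_1}\le1-x_1/2$ and $1-z^{3/2}\le\frac32x_2$. Therefore

$$
S_0-f\le x_1\big(\sqrt z-z^2-\tfrac14x_2\big)
\le x_1x_2\big(\tfrac32\sqrt z-\tfrac14\big)
\le\tfrac94x_1x_2z\le3gf ,
$$

where the third inequality is $(3\sqrt z-1)^2\ge0$. This proves (38).

*Combining the two factors.* Set $w_1=\rho_2^{-1/128}$ and $w_2=\rho_1^{-1/128}$. For deterministic strengths, the left and right sides of (17) are

$$
N=w_1^{1/12}P_{m_2}\phi(\cdot,m_1)+w_2^{1/12}P_{m_1}\phi(\cdot,m_2),
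\qquad
\Pi=(1-s)^{15/8}f\;\overline{R^{11/12}} .
$$

The operator $P_m$ multiplies $\sqrt{1-u^2}$ by $\sqrt{1-m^2}$. Let $S=w_1x_1\sqrt{1-x_2}+w_2x_2\sqrt{1-x_1}$. Hölder's inequality over the four terms of $N$, followed by (35) and (37), gives

$$
N\le D^{11/12}\big(S\sqrt{1-s}\big)^{1/12}
\le\Pi\Big[(1-g)^{11}(1+8g)\frac Sf\Big]^{1/12}
\le\Pi\Big[\frac S{f(1+3g)}\Big]^{1/12}.
$$

The last step uses $(1+8g)(1+3g)\le(1+g)^{11}$. Since $t^{1/12}\le1+(t-1)/12$, it follows from (38) that

$$
N-\Pi\le\frac\omega{12}(S-S_0),\qquad\omega=\frac\Pi{f(1+3g)} .
$$

Put $\Xi=(1-s)^{15/8}R_+^{11/12}$. From $\pi_+\ge1/2$ and $0\le g\le1$ we get $\Xi/8\le\omega\le\Xi$. We use the upper bound on the two nonnegative terms of $S-S_0$, and the lower bound on the term $-x_1x_2/4$. This gives

$$
N-\Pi\le\frac\Xi{12}\Big\{x_1\Big[(w_1-1)\sqrt{1-x_2}-\frac{x_2}{64}\Big]
+x_2\Big[(w_2-1)\sqrt{1-x_1}-\frac{x_1}{64}\Big]\Big\}.
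\tag{39}
$$

Since $\phi\le(1-u^2)^{1/24}$, the function $\phi$ is continuous on the closed unit square. So (39) extends by continuity to all $m_1,m_2\in[0,1]$.

*Averaging over the strengths.* Now let $m_1,m_2$ be random and independent, with $\mathbb E\,x_i=q_i$. By concavity, $w_1-1\le(\rho_2^{-1/2}-1)/64$ and $\mathbb E\sqrt{1-x_2}\le\sqrt{\rho_2}$. The first square bracket in (39) therefore has mean at most

$$
\frac{1-\sqrt{\rho_2}}{64}-\frac{q_2}{64}\le\frac{1-\rho_2-q_2}{64}\le0 .
$$

For fixed $m_1$ this bracket is a decreasing function of $m_2$, while $\Xi$ is nonnegative and nondecreasing in $m_2$. By Chebyshev's association inequality, their product has nonpositive mean. The second bracket is treated in the same way. Hence $\mathbb E\,N\le\mathbb E\,\Pi$, which is (17).
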